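# Sharp Error Rates and a Second-Order Expansion for Hierarchical Control of Stochastic Jobshops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hierarchical production planning replaces the rapidly changing capacities of unreliable machines with their averages, solves the resulting deterministic problem, and converts its solution into a policy. When capacities change on the time scale $\varepsilon$ and the system has internal buffers, the known guarantees for this approach are of order $\varepsilon^{1/2-\delta}$, where $\delta>0$ is arbitrary. We remove the loss $\delta$ for general jobshops with finite or infinite buffers. We then identify the next term of the optimal discounted cost: $V^\varepsilon=V+\gamma\sqrt\varepsilon+o(\sqrt\varepsilon)$. The constant $\gamma$ is determined by a Gaussian control problem and depends on the capacity process only through its stationary distribution and asymptotic covariance. We construct policies that attain the expansion. The deterministic problem may be degenerate and may have many optimal solutions.

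**Keywords:** hierarchical control; jobshop; state constraints; singular perturbation; asymptotic optimality

## 1. Introduction

A jobshop is a network of machines that move material through intermediate buffers to meet the demand for several products. Machines fail and are repaired, and a failure propagates through the network: downstream machines starve and upstream machines become blocked. Optimal production policies are known explicitly only for very small systems, such as the single machine of Akella and Kumar [1].

Failures and repairs are often frequent relative to the planning horizon. This suggests a hierarchy (see Kimemia and Gershwin [10] and Gershwin [7]). The upper level plans production with average capacities, and the lower level implements the plan on the actual machines. Let $\varepsilon$ be the time scale of the capacity changes, $V^\varepsilon$ the optimal expected cost, and $V$ the optimal cost of the averaged problem.

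Cumulative capacities deviate from their averages by order $\sqrt\varepsilon$, so one expects an error of that order. This is known for systems without internal buffers. With internal buffers, the averaged plan typically keeps some buffers empty or full for long periods, and it cannot be followed once capacities fluctuate. The existing constructions lose a power of $\varepsilon$ in repairing it. Two questions therefore arise. Is the rate $\sqrt\varepsilon$ valid under state constraints? If so, does $(V^\varepsilon-V)/\sqrt\varepsilon$ converge, and can a policy attain the limit?

We answer both questions affirmatively, for arbitrary routing, finite or infinite buffers, and convex costs.

1. An explicit policy built from an optimal averaged plan is within $C\sqrt\varepsilon$ of optimal (Theorem 2). Its only statistical input is the stationary distribution of the capacities.
2. The limit $\gamma=\lim_{\varepsilon\to0}(V^\varepsilon-V)/\sqrt\varepsilon$ exists, and a second family of policies is within $o(\sqrt\varepsilon)$ of optimal (Theorem 3).
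3. For balanced production lines of any length, $\gamma$ is positive and has an explicit formula (Section 6.2). Hence the exponent $1/2$ cannot be improved.

The main technical step is a comparison result that holds on every sample path (Proposition 1). It converts a policy for one capacity process into a policy for another, without using future information and without violating a buffer constraint. The extra cost is linear in the distance between the cumulative capacities. The comparison lets us replace the capacity process by Gaussian noise. The optimal cost of the Gaussian problem is convex in the noise amplitude, so it has a right derivative at zero. This derivative yields $\gamma$ without any analysis of the optimal averaged trajectory.

Sections 2 and 3 describe the model and the asymptotic framework. Section 4 gives a lower bound on the cost of every policy. Section 5 defines our policies and shows that they meet the bound. Section 6 contains extensions and an example. The proofs of the main results are in the appendices.

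### 1.1. Literature Review

Lehoczky et al. [11] prove convergence to the averaged problem for systems without internal buffers, and Sethi, Zhang, and Zhou [17] obtain the rate $\sqrt\varepsilon$ for such systems with convex costs. The results closest to ours concern state constraints. Sethi, Zhang, and Zhou [16] treat machines in tandem, Sethi and Zhou [18] treat general jobshops, and Fong and Zhou [6] treat two machines with finite buffers. Their guarantees are of order $\varepsilon^{1/2-\delta}$. See Sethi and Zhang [15] and Sethi et al. [14] for accounts of this theory. To our knowledge, neither the rate $\sqrt\varepsilon$ nor a second-order term was previously known for general jobshops.

Second-order corrections to fluid control have been studied in other models. Čudina and Ramanan [4] formulate second-order optimality for time-inhomogeneous queueing networks and solve specific examples. Yan, Wang, and Ying [19] use a Gaussian approximation to improve on the fluid solution of degenerate finite-horizon restless bandits.

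We use several established ideas. Safety stocks appear in the jobshop papers above and in the discrete-review policies of Harrison [9] and Maglaras [12]. Doubling an unknown parameter is standard in online learning (see Cesa-Bianchi and Lugosi [3]). Convexity of the value under perturbations is a basic principle of convex optimization (see Rockafellar [13]). The estimates for the fast Markov chain are of the type developed in Yin and Zhang [20].

### 1.2. Notation

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the maximum norm, and let $x^+=\max\{x,0\}$. The letter $C$ denotes a finite constant that depends only on the model data and may change from line to line. In particular, $C$ does not depend on the parameters $\varepsilon,\eta,\Delta,\theta$ introduced below.

## 2. Model Description

We first give a general linear model and then show that it includes jobshops.

### 2.1. Stochastic Primitives

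Let $\mathcal M=\{1,\dots,m\}$ be the set of capacity states. The capacity process $\alpha^\varepsilon$ is a Markov chain on $\mathcal M$ with a fixed initial state and generator $\varepsilon^{-1}Q+Q'$, where $\varepsilon\in(0,1]$. Both $Q$ and $Q'$ are generators, and $Q$ has a single recurrent class. Let $\nu$ be the stationary distribution of $Q$, and let $\underline\nu$ be its smallest positive entry.

We also need capacity processes that divide each instant among several states. An *environment* is a process
$$\tau(t)=\int_0^t a(s)\,ds,$$
where $a$ is progressively measurable and takes values in the probability simplex on $\mathcal M$. Its *deviation* is $D(t)=\tau(t)-\nu t$. The *Markov environment* has $a_i(t)=\mathbf 1\{\alpha^\varepsilon(t)=i\}$. The *fluid environment* has $a(t)=\nu$.

### 2.2. Network Dynamics and Production Control

In state $i$, the vector of production rates belongs to a compact convex set $U_i$ that contains $0$. A policy is a progressively measurable process $u=(u_i,\,i\in\mathcal M)$ with $u_i(t)\in U_i$. Given a matrix $B$ and a demand vector $z$, the inventory process is
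$$X(t)=x_0+\sum_{i}\int_0^t Bu_i(s)\,d\tau_i(s)-zt. \tag{1}$$
Let $\mathcal L$ be the linear span of $z$ and the columns of $B$. The inventory must remain in a closed convex set $\mathcal X\subset x_0+\mathcal L$ that contains $x_0$.

**Definition 1 (Admissible policies).** A policy is admissible if, almost surely, $X(t)\in\mathcal X$ for all $t\ge0$.

Our two assumptions say that production can always be stopped and that safety stocks can always be built.

**Assumption 1 (Stopping).** If $y\in\mathcal X$ and $t\ge0$, then $y-tz\in\mathcal X$.

**Assumption 2 (Access to the interior).** There are constants $L\ge1$, $\ell>0$, and $\kappa>0$ with the following property. For every $y\in\mathcal X$, there are *moves* $(i_l,v_l,d_l)$, $l=1,\dots,L$, that are Borel functions of $y$ and satisfy:

1. $\nu_{i_l}>0$, $v_l\in U_{i_l}$, and $0\le d_l\le\ell$.
2. The points $y^{(l)}=y+\sum_{j\le l}d_j(Bv_j-z)$ belong to $\mathcal X$.
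3. $y^{(L)}+e\in\mathcal X$ for all $e\in\mathcal L$ with $|e|\le\kappa$.

A *jobshop* is a directed graph whose nodes are unlimited sources, internal buffers, and finished products. The content of an internal buffer lies in $[0,H]$, where $H\in(0,\infty]$ depends on the buffer. The surplus of a finished product may be negative and may have an upper bound, and its demand rate is positive. Each arc is an operation that transfers material from a source or an internal buffer to an internal buffer or a finished product. Every internal buffer lies on a path from a source to a finished product.

Each operation is assigned to a machine, and a machine may have many operations. The set $U_i$ consists of the nonnegative rates for which the workload of each machine is at most its capacity in state $i$. Each machine has positive capacity in some recurrent state. The set $\mathcal X$ is the intersection of $x_0+\mathcal L$ with the box given by the inventory bounds.

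**Lemma 1.** Every jobshop satisfies Assumptions 1 and 2.

The proof is in Appendix A.1.

### 2.3. Objective

The production cost $c_i:U_i\to\mathbb R_+$ is continuous and convex. The inventory and backlog cost $h:\mathcal X\to\mathbb R_+$ is convex, and for some $p\ge0$,
$$|h(x)-h(y)|\le C(1+|x|+|y|)^p\,|x-y|. \tag{2}$$
Let $K(t)=\sum_i\int_0^t c_i(u_i)\,d\tau_i$ be the cumulative production cost. With discount rate $\rho>0$, the realized cost is
$$J(\tau,u)=\int_0^\infty e^{-\rho t}\big(h(X(t))\,dt+dK(t)\big)=\int_0^\infty e^{-\rho t}\big(h(X(t))+\rho K(t)\big)\,dt. \tag{3}$$

Let $V^\varepsilon$ be the infimum of $\mathbf EJ$ over admissible policies that are nonanticipating measurable functions of $\alpha^\varepsilon$. Let $V$ be the infimum of $J$ over deterministic admissible policies in the fluid environment.

Independent randomization does not lower the optimal cost. Indeed, averaging a policy over the randomization preserves admissibility by (1) and does not increase its expected cost, by Jensen's inequality.

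The fluid problem has an optimal policy $\bar u$. Its admissible policies form a nonempty, bounded, closed, convex subset of $L^2(e^{-\rho t}dt)$, on which the cost is convex and continuous.

## 3. Asymptotic Framework

### 3.1. Diffusion Scaled Capacities

Let $e_i$ be the $i$th unit vector. Since $\sum_i\nu_i(e_i-\nu)=0$, there is a function $\varphi:\mathcal M\to\mathbb R^m$ with $(Q\varphi)(i)=-(e_i-\nu)$. Define
$$\Gamma(i)=\sum_{j\ne i}Q_{ij}\big(\varphi(j)-\varphi(i)\big)\big(\varphi(j)-\varphi(i)\big)^{\!\top},\qquad \Sigma=\sum_i\nu_i\Gamma(i).$$

**Lemma 2.** The deviation $D$ of the Markov environment has the following properties, for every initial state.

1. $\mathbf E\sup_{s\le t}\|D(s)\|^2\le C\varepsilon(1+t)^2$ for all $t\ge0$.
2. $\mathbf E\sup_{s\le\Delta}\|D(s)\|^4\le C\varepsilon^2\Delta^2$ whenever $\varepsilon\le\Delta\le1$.
3. As $\varepsilon\to0$, the process $D/\sqrt\varepsilon$ converges weakly to a driftless Brownian motion with covariance $\Sigma$.

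Moreover, if $\xi\sim N(0,\Sigma)$, then almost surely $\sum_i\xi_i=0$, and $\xi_i=0$ whenever $\nu_i=0$.

The proof is in Appendix A.2.

### 3.2. Comparison of Environments

Define the constants
$$R=\max_i\max_{v\in U_i}|Bv|,\qquad A=\max\Big\{1,\frac{2mR}{\kappa}\Big\},\qquad b=\frac{A\ell+2}{\underline\nu},\qquad \beta=\frac1{8Lb}. \tag{4}$$
Note that $\beta<\underline\nu$. We call an environment *calm* if $\|a(t)-\nu\|\le\beta$ for all $t$. For $f\ge0$, let
$$\mathcal I(f)=\int_0^\infty e^{-\rho t}(1+t)^{p+1}f(t)\,dt.$$

**Proposition 1.** Let $\tau$ and $\tau^\circ$ be environments on the same filtered probability space, at least one of which is calm. Let $u^\circ$ be admissible for $\tau^\circ$, and let
$$M(t)=\sup_{s\le t}\|\tau(s)-\tau^\circ(s)\|.$$
For every $\eta>0$, there is a policy $u$ that is admissible for $\tau$ and satisfies, almost surely,
$$J(\tau,u)\le J(\tau^\circ,u^\circ)+C\,\mathcal I(M+\eta). \tag{5}$$

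The policy is given in Definition 2, and the proof is in Appendix C. Either environment may be the calm one. This is why the proposition gives both upper and lower bounds.

## 4. Asymptotic Lower Bound

### 4.1. Approximating Gaussian Control Problem

Fix a review length $\Delta\in(0,1]$. Let $\xi_0,\xi_1,\dots$ be independent $N(0,\Sigma)$ vectors, where $\xi_k$ is revealed at time $k\Delta$. Let $\hat\xi_k=\xi_k\mathbf 1\{\|\xi_k\|\le1/\Delta\}$. For an amplitude $\theta\in[0,\beta\Delta^{3/2}]$, the *Gaussian environment* is defined by
$$a^\theta(t)=\nu+\theta\Delta^{-1/2}\hat\xi_k,\qquad k\Delta\le t<(k+1)\Delta. \tag{6}$$
By Lemma 2 and the bound on $\theta$, this is a calm environment.

Let $G_\Delta(\theta)$ be the optimal expected cost over admissible policies that use only the revealed vectors. This is a convex multistage stochastic program. As in Section 2.3, it has an optimal policy, and randomization does not help.

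Given admissible policies $u^1,u^2$ for amplitudes $\theta_1,\theta_2$ and a weight $\lambda\in[0,1]$, let $\theta=(1-\lambda)\theta_1+\lambda\theta_2$. We define their *blend* by
$$u_i=\frac{(1-\lambda)a_i^{\theta_1}u_i^1+\lambda a_i^{\theta_2}u_i^2}{a_i^\theta}, \tag{7}$$
with $u_i=0$ if $a_i^\theta=0$.

**Lemma 3.** The blend is admissible for amplitude $\theta$, and its cost is at most $(1-\lambda)$ times the cost of $u^1$ plus $\lambda$ times the cost of $u^2$. The function $G_\Delta$ is convex, and $G_\Delta(\theta)\ge G_\Delta(0)=V$. Consequently,
$$\gamma_\Delta:=\lim_{\theta\downarrow0}\frac{G_\Delta(\theta)-V}{\theta}=\inf_{\theta>0}\frac{G_\Delta(\theta)-V}{\theta}\in[0,\infty). \tag{8}$$

The proof is in Appendix A.3.

Next, we couple the Markov and Gaussian environments. To transfer a policy, we must generate one environment from the other without looking ahead. We therefore need one coupling for each direction.

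**Lemma 4.** Fix $\Delta\in(0,1]$. Suppose that $\varepsilon\le\Delta$ and that $\theta=\sqrt\varepsilon$ is at most $\beta\Delta^{3/2}$. Using independent randomization, we can do each of the following.

1. Construct the sequence $(\xi_k)$ from $\alpha^\varepsilon$ so that $\xi_k$ is known at time $k\Delta$.
2. Construct the chain $\alpha^\varepsilon$ from $(\xi_k)$ so that its path on $[0,(k+1)\Delta]$ is known at time $k\Delta$.

In both cases, the distance $M$ between the two environments satisfies
$$\mathbf EM(t)\le C\sqrt\varepsilon\,(1+t)\big(\Delta^{1/4}+\omega_\Delta(\varepsilon)\big),\qquad t\ge0, \tag{9}$$
where $\omega_\Delta(\varepsilon)\to0$ as $\varepsilon\to0$.

The proof is in Appendix A.4.

### 4.2. Lower Bound on the Optimal Cost

**Theorem 1.** For every $\Delta\in(0,1]$,
$$\liminf_{\varepsilon\to0}\frac{V^\varepsilon-V}{\sqrt\varepsilon}\ge\gamma_\Delta-C\Delta^{1/4}.$$

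The proof is in Appendix B.1.

## 5. Proposed Policy

### 5.1. Intuition Behind the Proposed Policy

Suppose that we have a reference policy $u^\circ$ for $\tau^\circ$, with inventory process $X^\circ$, and that we must operate in $\tau$. We keep a separate clock for each capacity state. While the system is in state $i$, we repeat what the reference policy did after it had spent the same amount of time in state $i$. If the two sets of clocks agree to within $r$, then the two inventories agree to within order $r$. This requires no regularity of $u^\circ$.

An error of order $r$ can still violate a constraint. We therefore keep the inventory close to $(1-\lambda)X^\circ+\lambda y$, where $y$ is an interior point and $\lambda$ is proportional to $r$. Reaching such a point takes time of order $r$, during which the reference plan is paused.

A fixed tolerance $r$ would have to exceed the typical fluctuation by enough to make violations negligible, and this would spoil the rate. Instead, we start with a small tolerance and double it whenever it is reached. The total cost of all doublings is of the same order as the cost of the last one.

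### 5.2. Formal Definition of the Proposed Policy

For $q>0$ in the range of $\tau_i^\circ$, let $w_i(q)=u_i^\circ(\inf\{t:\tau_i^\circ(t)\ge q\})$. By a change of variables, for every bounded Borel function $f$,
$$\int_0^t f(u_i^\circ)\,d\tau_i^\circ=\int_0^{\tau_i^\circ(t)}f(w_i(q))\,dq. \tag{10}$$
The policy operates in phases. It maintains a *plan clock* $s(t)$, which records how much of the reference plan has been executed.

**Definition 2 (Tracking policy).** The inputs are $\tau^\circ$, $u^\circ$, and $\eta>0$.

**Step 0 (Initialization).** Set $k=0$ and $t_0=s_0=0$.

**Step 1 (Start of phase $k$).** Set $r_k=2^k\eta$ and $\lambda_k=Ar_k$. If $\lambda_k>1$, use $u=0$ forever. Otherwise, define $y_k$ by
$$X(t_k)=(1-\lambda_k)X^\circ(s_k)+\lambda_ky_k.$$
We show in Appendix C that $y_k\in\mathcal X$. Let $(i_l,v_l,d_l)$ be its moves from Assumption 2, and go to Step 2.

**Step 2 (Building safety stocks).** Keep $s(t)=s_k$. Use $L$ consecutive time slots, each of length $br_k$. In slot $l$, set $u_{i_l}=v_l$ until $\tau_{i_l}$ has increased by $\lambda_kd_l$ since the start of the slot. All other controls are zero. Interrupt the phase as soon as
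$$\|D(t)-D(t_k)\|=r_k. \tag{11}$$
If there is no interruption, go to Step 3 at time $t_k'=t_k+Lbr_k$.

**Step 3 (Following the plan).** Set $s(t)=s_k+t-t_k'$ and
$$q_i(t)=\tau_i^\circ(s_k)+\big(\tau_i(t)-\tau_i(t_k')-r_k\big)^+.$$
Use $u_i(t)=(1-\lambda_k)w_i(q_i(t))$ if $q_i(t)>\tau_i^\circ(s_k)$, and use $u_i(t)=0$ otherwise. Interrupt the phase as soon as
$$\big\|\big(\tau(t)-\tau(t_k')\big)-\big(\tau^\circ(s(t))-\tau^\circ(s_k)\big)\big\|=r_k. \tag{12}$$

**Step 4 (Interruption).** When phase $k$ is interrupted at time $t$, set $t_{k+1}=t$ and $s_{k+1}=s(t)$. Increase $k$ by one and return to Step 1.

We use two choices of reference in the Markov environment.

- The *first-order policy* tracks the optimal fluid policy $\bar u$, with any $\eta\in(0,\sqrt\varepsilon\,]$.
- The *second-order policy* has parameters $\Delta\in(0,1]$ and $\theta_0\in(0,\beta\Delta^{3/2}]$, and it is defined for $\varepsilon\le\min\{\Delta,\theta_0^2\}$. Solve the Gaussian problem once, at amplitude $\theta_0$. Blend $\bar u$ with this solution, giving the latter weight $\sqrt\varepsilon/\theta_0$. Construct $(\xi_k)$ from the observed capacities by Lemma 4(1), and track the blend with $\eta=\varepsilon$.

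### 5.3. Asymptotic Optimality of the Proposed Policy

Our first result gives the rate $\sqrt\varepsilon$.

**Theorem 2.** Under Assumptions 1 and 2, for all $\varepsilon\in(0,1]$,
$$|V^\varepsilon-V|\le C\sqrt\varepsilon.$$
The first-order policy is admissible, and its expected cost is at most $V^\varepsilon+C\sqrt\varepsilon$.

The proof is in Appendix B.2. Our second result identifies the constant and shows that it is attainable.

**Theorem 3.** Under Assumptions 1 and 2, the limit $\gamma=\lim_{\Delta\downarrow0}\gamma_\Delta$ exists in $[0,\infty)$, it satisfies $|\gamma-\gamma_\Delta|\le C\Delta^{1/4}$, and
$$V^\varepsilon=V+\gamma\sqrt\varepsilon+o(\sqrt\varepsilon).$$
The expected cost $J^\varepsilon$ of the second-order policy with fixed parameters $\Delta,\theta_0$ satisfies
$$\limsup_{\varepsilon\to0}\frac{J^\varepsilon-V^\varepsilon}{\sqrt\varepsilon}\le\Big(\frac{G_\Delta(\theta_0)-V}{\theta_0}-\gamma_\Delta\Big)+C\Delta^{1/4}. \tag{13}$$
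The parameters can be chosen as functions of $\varepsilon$ so that $J^\varepsilon-V^\varepsilon=o(\sqrt\varepsilon)$.

The proof is in Appendix B.3. The definition of $G_\Delta$ involves the chain only through $\nu$ and $\Sigma$, so the same is true of $\gamma$. In particular, $\gamma$ depends neither on $Q'$ nor on the initial capacity state.

## 6. Extensions

### 6.1. General Capacity Processes

The first-order policy does not rely on the Markov property. Consider any environment, and let $M(t)=\sup_{s\le t}\|D(s)\|$. By Proposition 1, the policy that tracks $\bar u$ has realized cost at most $V+C\mathcal I(M+\eta)$.

Conversely, apply Proposition 1 to a single sample path, with the roles of the two environments exchanged, and let $\eta\downarrow0$. This shows that every feasible control of that path costs at least $V-C\mathcal I(M)$. Hence the tracking policy is within $C\mathcal I(M+\eta)$ of a controller who knows all future capacities. This covers heavy-tailed repair times, long-range dependence, and capacities chosen by an adversary.

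### 6.2. An Explicit Constant for Production Lines

Consider $N$ machines in tandem, with infinite internal buffers and no upper bound on the surplus. All inventories start at zero. Each machine has capacity $\mu$ when it is up. The machines independently fail at rate $q_0/\varepsilon$ and are repaired at rate $q_1/\varepsilon$. The demand rate equals the mean capacity $z=\mu q_1/(q_0+q_1)$, and the only cost is the backlog. Then $V=0$.

Let $S_n(t)$ be the cumulative capacity of machine $n$. Define $P_1=S_1$ and
$$P_n(t)=\min_{s\le t}\{P_{n-1}(s)+S_n(t)-S_n(s)\}.$$
By induction, $P_n$ bounds the cumulative output of machine $n$ under every admissible policy. These bounds are themselves the outputs of an admissible policy, since $P_n\le P_{n-1}$ and $0\le dP_n\le dS_n$. With $Z_n(t)=zt-S_n(t)$, the smallest possible backlog at time $t$ is therefore
$$\Big(\max_{0=t_0\le\dots\le t_N=t}\ \sum_{n=1}^N\big(Z_n(t_n)-Z_n(t_{n-1})\big)\Big)^+.$$

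By Lemma 2, the processes $Z_n/\sqrt\varepsilon$ converge to independent Brownian motions with variance $\sigma^2=2\mu^2q_0q_1/(q_0+q_1)^3$. Let $\Lambda_N$ be the maximum above for standard Brownian motions and $t=1$. Brownian scaling and the moment bound in Lemma 2(1) give
$$\gamma=\sigma\,\mathbf E[\Lambda_N^+]\int_0^\infty e^{-\rho t}\sqrt t\,dt=\frac{\sigma\sqrt\pi}{2\rho^{3/2}}\,\mathbf E[\Lambda_N^+]>0.$$
By Baryshnikov [2] and Gravner, Tracy, and Widom [8], $\Lambda_N$ is distributed as the largest eigenvalue of an $N\times N$ matrix from the Gaussian unitary ensemble with unit-variance entries.

### 6.3. Scope of the Results

Assumption 2 cannot simply be dropped. Consider two machines in tandem that are never up at the same time, with no storage between them. The actual line produces nothing, whereas the fluid line can meet a small positive demand. Under a backlog cost, $V^\varepsilon$ does not converge to $V$.

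Because Assumption 2 refers to the interior relative to $\mathcal L$, it allows conservation laws such as those created by assembly operations. For such networks, it must be verified separately.

Our constants depend on the network, and we give no rate for the term $o(\sqrt\varepsilon)$. The second-order policy requires solving a stochastic program, and we make no claim about its computational complexity. We also do not treat long-run average costs.

## Appendix A. Lemma Proofs

### A.1. Proof of Lemma 1

Without production, internal buffers are constant and surpluses decrease. This gives Assumption 1.

Let $g$ be the minimum of $1$ and half the smallest internal buffer size. An amount $g$ can be transferred along any arc by one move of bounded duration, because the corresponding machine has positive capacity in some recurrent state. Fix $y\in\mathcal X$. For each finite inventory bound, we construct a feasible sequence of moves from $y$ that ends with slack at least $g$ in that bound. If the slack is already at least $g$, no move is needed.

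*Upper bound on a surplus.* Stop production until demand has lowered the surplus by $g$.

*Lower bound on a buffer.* Fix a simple path from a source to the buffer. Find the last node on it that is a source or holds at least $g$. Transfer $g$ along the arcs from that node to the buffer, in forward order. Each receiving buffer initially holds less than $g$, so none overflows.

*Upper bound on a buffer.* Stop production until every finished product has room at least $g$. Fix a simple path from the buffer to a finished product, and find the first node on it with room at least $g$. Transfer $g$ along the arcs between the buffer and that node, in backward order. Each sending buffer initially holds more than $H-g\ge g$. After sending, it has room for the next transfer.

Let $F$ be the number of finite bounds; the case $F=0$ is trivial. Concatenate the $F$ sequences after dividing all durations by $F$. Every point on the resulting path is a convex combination of points of $\mathcal X$. The final point is the average of the $F$ endpoints, so it has slack at least $g/F$ in every bound. We can therefore take $\kappa=g/F$. The number and durations of the moves are bounded uniformly in $y$. The moves depend on $y$ through finitely many comparisons, so they are Borel functions of $y$. ∎

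### A.2. Proof of Lemma 2

By Dynkin's formula,
$$Z(t)=\varphi(\alpha^\varepsilon(t))-\varphi(\alpha^\varepsilon(0))-\int_0^t\big((\varepsilon^{-1}Q+Q')\varphi\big)(\alpha^\varepsilon(s))\,ds$$
is a martingale with bounded jumps. The definition of $\varphi$ gives
$$\|D(t)-\varepsilon Z(t)\|\le C\varepsilon(1+t). \tag{14}$$
The predictable covariation of $\sqrt\varepsilon Z$ is $\sum_i\Gamma(i)\tau_i(t)+O(\varepsilon t)$. Doob's inequality and (14) give Part 1.

The number of jumps of the chain on $[0,\Delta]$ is stochastically dominated by a Poisson variable with mean $C\Delta/\varepsilon$. For $\varepsilon\le\Delta$, its second moment is at most $C\Delta^2/\varepsilon^2$. The Burkholder–Davis–Gundy inequality and (14) give Part 2.

By Part 1, $\tau(t)\to\nu t$ in probability. Hence the predictable covariation of $\sqrt\varepsilon Z$ converges to $\Sigma t$, while its jumps are bounded by $C\sqrt\varepsilon$. The martingale functional central limit theorem [5, Theorem 7.1.4] and (14) give Part 3.

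Finally, $\sum_i\varphi_i$ is annihilated by $Q$ and is therefore constant. If $\nu_i=0$, then $Q\varphi_i$ vanishes on the recurrent class, so $\varphi_i$ is constant on that class. The claims about $\xi$ now follow from the formula for $\Sigma$. ∎

### A.3. Proof of Lemma 3

We have $a^\theta=(1-\lambda)a^{\theta_1}+\lambda a^{\theta_2}$. Thus (7) is a convex combination of points of $U_i$, and
$$a_i^\theta c_i(u_i)\le(1-\lambda)a_i^{\theta_1}c_i(u_i^1)+\lambda a_i^{\theta_2}c_i(u_i^2).$$
By (1), the inventory process of the blend is $(1-\lambda)X^1+\lambda X^2$. Convexity of $\mathcal X$ and $h$ proves the claims about the blend, and hence the convexity of $G_\Delta$.

By symmetry, $\mathbf Ea^\theta(t)=\nu$. Given an admissible policy $u$, define $\tilde u_i(t)=\mathbf E[a_i^\theta(t)u_i(t)]/\nu_i$ if $\nu_i>0$, and $\tilde u_i(t)=0$ otherwise. This is a fluid policy with inventory process $\mathbf EX(t)\in\mathcal X$. By Jensen's inequality, its cost is at most the expected cost of $u$. Thus $G_\Delta(\theta)\ge V$, with equality at $\theta=0$. The difference quotients in (8) are therefore nonnegative and nondecreasing in $\theta$. ∎

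### A.4. Proof of Lemma 4

Let
$$\zeta_k=\frac{D((k+1)\Delta)-D(k\Delta)}{\theta\sqrt\Delta}.$$
Given the past of the chain at time $k\Delta$, the law of $\zeta_k$ depends only on the state $i=\alpha^\varepsilon(k\Delta)$. By Lemma 2, this law converges to $N(0,\Sigma)$ with bounded fourth moments, and hence in the Wasserstein-1 distance. We can therefore choose a coupling $\pi_i$ of the two laws with mean distance at most $\varpi$, where $\varpi\to0$ as $\varepsilon\to0$. Since $\mathcal M$ is finite, $\varpi$ can be taken independent of $i$.

*Construction 1.* Draw $\xi_0$ independently. At time $(k+1)\Delta$, draw $\xi_{k+1}$ from its conditional law under $\pi_i$ given $\zeta_k$, where $i=\alpha^\varepsilon(k\Delta)$. Given the chain up to time $k\Delta$ and all earlier draws, $\xi_{k+1}$ has law $N(0,\Sigma)$. Hence the vectors $\xi_k$ are independent, and $\mathbf E\|\zeta_k-\xi_{k+1}\|\le\varpi$.

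*Construction 2.* At time $k\Delta$, the state $i=\alpha^\varepsilon(k\Delta)$ has already been constructed. Draw $\zeta_k$ from its conditional law under $\pi_i$ given $\xi_k$. Then draw the path on $[k\Delta,(k+1)\Delta]$ from its conditional law given $(i,\zeta_k)$. The vector $\xi_k$ is independent of everything constructed earlier, so the resulting process has the law of $\alpha^\varepsilon$. Moreover, $\mathbf E\|\zeta_k-\xi_k\|\le\varpi$.

Let $\xi_k'$ denote the vector paired with $\zeta_k$, and let $\hat\xi_k'$ be its truncation. Let
$$n=\lfloor t/\Delta\rfloor,\qquad O_k=\sup_{0\le s\le\Delta}\|D(k\Delta+s)-D(k\Delta)\|.$$
Summing over completed review periods gives, in both constructions,
$$M(t)\le\theta\sqrt\Delta\sum_{k<n}\big(\|\zeta_k-\xi_k'\|+\|\xi_k'-\hat\xi_k'\|\big)+\max_{k\le n}O_k+2\theta\sqrt\Delta\max_{k\le n}\|\xi_k\|.$$
The last term accounts for the current period and for the index shift in Construction 1.

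We have $n+1\le(1+t)/\Delta$ and $\mathbf E\|\xi_k-\hat\xi_k\|\le\Delta\,\mathbf E\|\xi_k\|^2\le C\Delta$. Bounding a maximum by the fourth root of a sum of fourth powers, and using Lemma 2(2), we obtain
$$\mathbf E\max_{k\le n}O_k+\theta\sqrt\Delta\,\mathbf E\max_{k\le n}\|\xi_k\|\le C\theta\sqrt\Delta\,(n+1)^{1/4}\le C\theta\Delta^{1/4}(1+t).$$
This proves (9) with $\omega_\Delta(\varepsilon)=\varpi/\sqrt\Delta$. ∎

## Appendix B. Theorem Proofs

### B.1. Proof of Theorem 1

Let $\varepsilon$ be small enough for Lemma 4, and fix an admissible policy for the Markov environment. In the Gaussian environment with amplitude $\sqrt\varepsilon$, construct the chain by Lemma 4(2) and run the fixed policy on it. Use this pair as the reference in Proposition 1. The result is an admissible randomized policy for the Gaussian problem.

Take expectations in (5), take the infimum over the fixed policy, and let $\eta\downarrow0$. By (9),
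$$G_\Delta(\sqrt\varepsilon)\le V^\varepsilon+C\sqrt\varepsilon\big(\Delta^{1/4}+\omega_\Delta(\varepsilon)\big).$$
By (8), the left side is at least $V+\gamma_\Delta\sqrt\varepsilon$. Divide by $\sqrt\varepsilon$ and let $\varepsilon\to0$. ∎

### B.2. Proof of Theorem 2

The distance between the Markov and fluid environments is $M(t)=\sup_{s\le t}\|D(s)\|$. By Lemma 2(1), $\mathbf E\mathcal I(M)\le C\sqrt\varepsilon$. The fluid environment is calm. Hence, by Proposition 1, the first-order policy is admissible and has expected cost at most $V+C\sqrt\varepsilon$.

Now take any admissible policy for the Markov environment as the reference, and apply Proposition 1 with the fluid environment as $\tau$. Almost every sample path of the resulting policy is a deterministic admissible fluid policy, so its cost is at least $V$. Taking expectations and letting $\eta\downarrow0$ gives $V\le V^\varepsilon+C\sqrt\varepsilon$. The two bounds imply both claims. ∎

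### B.3. Proof of Theorem 3

By Lemma 3, the reference of the second-order policy is admissible for amplitude $\sqrt\varepsilon$, and its expected cost is at most
$$V+\frac{\sqrt\varepsilon}{\theta_0}\big(G_\Delta(\theta_0)-V\big).$$
Proposition 1 and Lemma 4(1) then give
$$\limsup_{\varepsilon\to0}\frac{J^\varepsilon-V}{\sqrt\varepsilon}\le\frac{G_\Delta(\theta_0)-V}{\theta_0}+C\Delta^{1/4}. \tag{15}$$
Together with Theorem 1, this proves (13).

Since $V^\varepsilon\le J^\varepsilon$, we can let $\theta_0\downarrow0$ in (15). Using Theorem 1 again, we obtain
$$\gamma_\Delta-C\Delta^{1/4}\le\liminf_{\varepsilon\to0}\frac{V^\varepsilon-V}{\sqrt\varepsilon}\le\limsup_{\varepsilon\to0}\frac{V^\varepsilon-V}{\sqrt\varepsilon}\le\gamma_\Delta+C\Delta^{1/4}.$$
The two middle terms are finite and do not depend on $\Delta$. Letting $\Delta\downarrow0$ shows that they are equal. Their common value $\gamma$ satisfies $|\gamma-\gamma_\Delta|\le C\Delta^{1/4}$, and it is nonnegative by (8).

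Finally, for each $j\ge1$, choose first $\Delta_j$ and then $\theta_j$ so that the right side of (13) is at most $1/j$. Choose $\varepsilon_j\downarrow0$ so that, for all $\varepsilon\le\varepsilon_j$, the policy with these parameters is defined and satisfies $J^\varepsilon-V^\varepsilon\le2\sqrt\varepsilon/j$. Use this policy when $\varepsilon_{j+1}<\varepsilon\le\varepsilon_j$. ∎

## Appendix C. Proof of Proposition 1

We analyze the policy of Definition 2. There are finitely many phases, because $\lambda_k$ eventually exceeds one. The interruption times are stopping times, since (11) and (12) are conditions on continuous adapted processes.

During Step 3, condition (12) gives
$$\tau_i^\circ(s(t))-2r_k\le q_i(t)\le\tau_i^\circ(s(t)). \tag{16}$$
Because $s(t)\le t$, the value $w_i(q_i(t))$ is determined by the reference policy up to time $t$. Thus the policy is progressively measurable. Its controls belong to the sets $U_i$, since these sets are convex and contain zero.

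**Feasibility.** In a phase with $\lambda_k\le1$, define $Y(t)$ by
$$X(t)=(1-\lambda_k)X^\circ(s(t))+\lambda_kY(t).$$
We show by induction on $k$ that $Y(t)\in\mathcal X$ throughout the phase, including its final instant. This implies $X(t)\in\mathcal X$. Initially, $y_0=x_0\in\mathcal X$.

Suppose that $y_k\in\mathcal X$, and consider Step 2. If the phase is not interrupted before the end of slot $l$, then $\tau_{i_l}$ increases during that slot by at least
$$\underline\nu\,br_k-2r_k=A\ell r_k\ge\lambda_kd_l.$$
Hence each move is completed before the next slot begins. By (1), $Y(t)$ is a point on the polygonal path of Assumption 2, translated by a nonnegative multiple of $-z$. The translation accounts for the time during which no move is being executed. By convexity and Assumption 1, $Y(t)\in\mathcal X$. If Step 2 is completed, then Assumptions 1 and 2 also give
$$Y(t_k')-\sigma z+e\in\mathcal X\qquad\text{for all }\sigma\ge0\text{ and all }e\in\mathcal L\text{ with }|e|\le\kappa. \tag{17}$$

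In Step 3, equations (1) and (10) give
$$X(t)-X(t_k')=(1-\lambda_k)\big(X^\circ(s(t))-X^\circ(s_k)+e(t)\big)-\lambda_k(t-t_k')z, \tag{18}$$
where
$$e(t)=-\sum_i\int_{q_i(t)}^{\tau_i^\circ(s(t))}Bw_i(q)\,dq\in\mathcal L.$$
By (16), $|e(t)|\le2mRr_k\le\kappa\lambda_k$. Therefore
$$Y(t)=Y(t_k')-(t-t_k')z+\frac{1-\lambda_k}{\lambda_k}\,e(t)$$
belongs to $\mathcal X$ by (17).

Suppose that the phase is interrupted at time $t$ and that $\lambda_{k+1}=2\lambda_k\le1$. Then
$$y_{k+1}=\tfrac12\big(X^\circ(s(t))+Y(t)\big)\in\mathcal X,$$
which completes the induction. If instead $\lambda_{k+1}>1$, production stops, and feasibility follows from Assumption 1.

**Size of the tolerance.** The plan clock is paused only in Step 2. Hence, during a phase with $\lambda_k\le1$,
$$0\le t-s(t)\le Lb\sum_{j\le k}r_j\le2Lbr_k. \tag{19}$$
Let $D^\circ(t)=\tau^\circ(t)-\nu t$. At least one of $D$ and $D^\circ$ is Lipschitz with constant $\beta$, and $\|D-D^\circ\|\le M(t)$ on $[0,t]$. For all $t_1,t_2\le t$, it follows that
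$$\|D(t_1)-D^\circ(t_2)\|\le M(t)+\beta|t_1-t_2|,\qquad \|D(t_1)-D(t_2)\|\le2M(t)+\beta|t_1-t_2|. \tag{20}$$

Suppose that phase $k$ is interrupted at time $t$. If (11) occurs, then (20) gives $r_k\le2M(t)+\beta Lbr_k$. If (12) occurs, then $t-t_k'=s(t)-s_k$, so (19) and (20) give
$$r_k=\big\|\big(D(t)-D^\circ(s(t))\big)-\big(D(t_k')-D^\circ(s_k)\big)\big\|\le2M(t)+4\beta Lbr_k.$$
Since $4\beta Lb=1/2$, both cases imply $r_k\le4M(t)$. Consequently, the phase $k$ in force at any time $t$ satisfies
$$r_k\le\eta+8M(t). \tag{21}$$

**Inventory error.** Both inventory processes move at speed at most $R+|z|$. Suppose first that the phase in force at time $t$ has $\lambda_k\le1$.

By (19), all executions of Step 2 together change $X-X^\circ\circ s$ by at most $Cr_k$. By (18), an execution of Step 3 in phase $j$ that lasts for time $T_j$ changes it by at most $C(r_j+\lambda_jT_j)$. We have $\sum_{j\le k}r_j\le2r_k$ and $\sum_{j\le k}T_j\le t$. Also, $|X^\circ(s(t))-X^\circ(t)|\le Cr_k$ by (19). Hence
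$$|X(t)-X^\circ(t)|\le C(1+t)r_k. \tag{22}$$
If $\lambda_k>1$, then $r_k>1/A$, and (22) follows from the speed bound alone.

**Production cost.** Let $\bar c=\max_i\max_{U_i}c_i$, and again suppose first that $\lambda_k\le1$. By (19), all executions of Step 2 together cost at most $2Lb\bar c\,r_k$.

Consider Step 3 of phase $j$. The initial delays of the $m$ clocks cost at most $m\bar c\,r_j$. At all other times, convexity and nonnegativity of $c_i$ give
$$c_i\big((1-\lambda_j)w_i\big)\le c_i(w_i)+\lambda_j\bar c.$$
By (16), the clock $q_i$ stays within the interval that $\tau_i^\circ\circ s$ traverses during the phase. These intervals have disjoint interiors for different phases. By (10), the terms $c_i(w_i)$ therefore contribute at most $K^\circ(t)$ in total, where $K^\circ$ is the cumulative production cost of the reference. Summing over phases gives
$$K(t)\le K^\circ(t)+C(1+t)r_k. \tag{23}$$
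If $\lambda_k>1$, then (23) follows from $K(t)\le\bar c\,t$.

Finally, $|X(t)|+|X^\circ(t)|\le C(1+t)$. Combining (2) with (21)–(23), we obtain
$$h(X(t))+\rho K(t)\le h(X^\circ(t))+\rho K^\circ(t)+C(1+t)^{p+1}\big(M(t)+\eta\big).$$
Multiplying by $e^{-\rho t}$, integrating, and using (3) proves (5). ∎
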